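\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sp}{\mathrm{S}^{n-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Rigidity of exact reconstruction formulas in integral geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract: }We find all regular families of hypersurfaces in dimension $n\geq3$ for which the Radon-John reconstruction formula is exact and stays exact under small offsets of the generating function. They are the sections of a spacelike hypersurface in Minkowski space by null hyperplanes. No symmetry, analyticity or algebraicity is assumed. The conclusion already holds if the formula is accurate to second order for one sequence of offsets.

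\section{Introduction}

A function $\theta(x,\omega)$ on the product of an $n$ dimensional manifold and the sphere $\Sp$ defines a family of hypersurfaces $\theta(x,\omega)=\lambda$ and a Funk-Radon transform. Palamodov \cite{P} showed that the filtered back projection of Radon and John inverts this transform whenever a certain singular integral over the sphere vanishes. For $n\geq3$ he verified this in one situation, namely when the differences $\theta(x,\cdot)-\theta(y,\cdot)$ are affine functions on the sphere. This covers the spaces of constant curvature, horospheres, isofocal hyperboloids and spheres centered on an ellipsoid. It is natural to ask whether any other geometry has such a formula.

We prove a converse. A function $\theta(x,\omega)+a(x)$ will be called an \textit{offset} of $\theta$; in acoustic terms each point receives its own time delay. All the geometries just listed keep their formula under small offsets. We show that they are, up to parametrization and the choice of a spacelike hypersurface, the only ones which do. The result is not unconditional: generating functions that are exact but isolated among their offsets are not classified here.

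The closest earlier work concerns spheres in Euclidean space. Natterer \cite{N} and Haltmeier \cite{H} computed the error of the universal back projection for centers on a convex surface. Agranovsky and Kunyansky \cite{AK} proved that it vanishes only for ellipsoids. They used the description of polynomially integrable bodies \cite{KMY},\cite{A}; see \cite{ABKVY} for a survey and \cite{S} for recent progress on that subject. In these papers the family consists of hyperplane sections from the start, and the unknown is a single surface. Here the unknown is an arbitrary smooth function of $2n-1$ variables, and the linear structure has to be found. Related questions were studied for complex curves in \cite{GGS} and for geodesics on a surface in \cite{PU}.

\section{Generating functions and kernels}

Let $X$ be a connected smooth manifold of dimension $n\geq2$, let $\theta$ be a real smooth function on $X\times\Sp$, and set $\xi=\dd_x\theta$. We denote by $\dd\omega$ a smooth positive density of total mass one on $\Sp$, for example the standard one. Following \cite{P}, we call $\theta$ \textit{regular} if

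(\textbf{i}) the covectors $\xi,\partial\xi/\partial\omega_1,...,\partial\xi/\partial\omega_{n-1}$ are linearly independent at each point, where $\omega_i$ are local coordinates on the sphere;

(\textbf{ii}) for $x\neq y$, zero is a regular value of $\theta(x,\cdot)-\theta(y,\cdot)$.

By (\textbf{i}), zero is a regular value of $\omega\mapsto\ip{\xi}{v}$ for any tangent vector $v\neq0$. Hence (\textbf{i}) implies (\textbf{ii}) for nearby points. It also says that $\omega\mapsto\R_+\xi(x,\omega)$ is a covering of the sphere of rays in $T_x^*X$. We call $\theta$ \textit{simple} if this covering has one sheet. \textit{For $n\geq3$ every regular function is simple}, because the sphere is simply connected.

The filter of Radon and John is the distribution
\[
k(z)=\int_{\R}|\tau|^{n-1}e^{i\tau z}\dd\tau .
\]
It is even and homogeneous of degree $-n$. Up to a nonzero factor, it is the derivative of order $n-1$ of $\delta(z)$ if $n$ is odd, and of the principal value $1/z$ if $n$ is even. Given a volume density $\dd V$ on $X$, put
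\[
Mf(\lambda,\omega)=\int_X\delta(\theta(y,\omega)-\lambda)f(y)\dd V,\qquad
Rf(x)=\iint k(\theta(x,\omega)-\lambda)Mf(\lambda,\omega)\dd\lambda\,\dd\omega .
\]
Off the diagonal, the kernel of $R$ is
\begin{equation}
K_\theta(x,y)=\int_{\Sp}k\big(\theta(x,\omega)-\theta(y,\omega)\big)\dd\omega .\label{K}
\end{equation}
In the notation of \cite{P} this is a multiple of $\operatorname{Re}\Theta_n$ for even $n$ and of $\operatorname{Im}\Theta_n$ for odd $n$. If $f$ can be recovered by dividing $Rf$ by a fixed function, then $K_\theta=0$. Theorem 3.1 of \cite{P} is the reverse implication.

\textbf{Definition.} A regular function $\theta$ is \textit{exact} if $K_\theta(x,y)=0$ for all $x\neq y$. A function satisfying (\textbf{i}) is \textit{exact to second order} if, for each $x$,
\[
K_\theta(x,y)=o\big(|x-y|^{2-n}\big),\qquad y\rightarrow x,
\]
in local coordinates. In general the kernel is only $O(|x-y|^{-n})$.

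A smooth map $(Y,b):X\rightarrow\R^n\times\R$ is called \textit{spacelike} if
\begin{equation}
|\dd b(v)|<|\dd Y(v)|\ \text{ for }v\neq0,\qquad |b(x)-b(y)|<|Y(x)-Y(y)|\ \text{ for }x\neq y.\label{sp}
\end{equation}
On a Euclidean unit sphere with variable $u$ or $\nu$, the symbols $\dd u$ and $\dd\nu$ denote the rotation invariant probability measure.

\section{Main theorem}

\begin{theorem}
\label{main}Let $\theta$ be a regular function on $X\times\Sp$. If $n=2$, suppose also that it is simple. The following conditions are equivalent.

(a) There are functions $a_j\in C^\infty(X)$, none of them constant on a nonempty open set, which tend to zero in $C^2$ on compact sets and have this property: on any relatively compact open set, $\theta+a_j$ is exact to second order for all large $j$.

(b) On any relatively compact open set, $\theta+a$ is regular and exact for all $a\in C^\infty(X)$ in some $C^1$ neighborhood of zero.

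(c) There are a spacelike map $(Y,b)$, a diffeomorphism $\nu$ of $\Sp$, a smooth function $c$ on $\Sp$ and a vector $\beta\in\R^n$, $|\beta|<1$, such that
\begin{equation}
\theta(x,\omega)=\ip{Y(x)}{\nu(\omega)}+b(x)+c(\omega),\qquad
\dd\omega=\big(1+\ip{\beta}{\nu}\big)\dd\nu .\label{normal}
\end{equation}
\end{theorem}

\textbf{Remark 1. }In case (c) the hypersurfaces $\theta=\lambda$ are cut out on the image of $(Y,b)$ by the null hyperplanes of Minkowski space. The data $c,\nu,\beta$ only concern the parametrization. Indeed, put $\mu=(1+\ip{\beta}{\nu})/\sqrt{1-|\beta|^2}$. A Lorentz transformation takes $(\nu,1)$ to $\mu\cdot(\nu',1)$, where $|\nu'|=1$ and $\dd\nu'=\mu^{1-n}\dd\nu$. Then $(\theta-c)/\mu$ is affine in $\nu'$, and
\[
k(\mu z)\dd\omega=\sqrt{1-|\beta|^2}\,k(z)\dd\nu'.
\]
So we get the same hypersurfaces and the same formula as in Corollary 4.3 of \cite{P}.

\textbf{Remark 2. }For an arbitrary geometry, a suitably weighted back projection is a parametrix \cite{B}. The theorem shows that the formula of \cite{P} cannot be nearly exact in a stable way without being exact. For instance, if $n\geq3$ and the kernels of the small offsets are merely bounded near the diagonal, then they vanish.

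\textbf{Remark 3. }Condition (a) holds if $\int k(\theta(x,\omega)-\theta(y,\omega)-t)\dd\omega$ vanishes for $|t|<\varepsilon|x-y|$, locally in $X$. For $\theta=\ip{x}{\omega}$ this integral is a multiple of the kernel of $\cos(t\sqrt{-\Delta})$. Thus the theorem says that such a superposition of undistorted waves has a finite speed of propagation only in the flat case. Huygens' principle alone does not force flatness; see \cite{G}.

\textbf{Proof of Theorem. }To see that (b) implies (a), take $a_j=a/j$ with a Morse function $a$.

Assume (c). On a compact set the inequalities (\ref{sp}) survive a $C^1$ small change of $b$, and they imply (\textbf{i}) and (\textbf{ii}). So it suffices to show that (\ref{normal}) is exact. By homogeneity, (\ref{K}) is a multiple of
\[
\int k(\ip{v}{\nu}+s)\big(1+\ip{\beta}{\nu}\big)\dd\nu
=\mathrm{const}\int_{-1}^1k(z+s)(1-z^2)^{(n-3)/2}\big(1+\ip{\beta}{v}z\big)\dd z
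\]
with $|v|=1$ and $|s|<1$. This vanishes by Lemma \ref{one}, and (b) follows.

Assume (a). In Section 4 we construct a Riemannian metric on $X$ and a one-form $A$, $|A|<1$, such that
\begin{equation}
\dd_x\theta=A(x)+u(x,\omega),\label{Au}
\end{equation}
where $u(x,\cdot)$ is a diffeomorphism onto the unit sphere at $x$. In Section 5 we show that it takes $\dd\omega$ to $(1+\ip{\beta(x)}{u})\dd u$ with $|\beta(x)|<1$. In Section 6 we prove that each field $u(\cdot,\omega)$ is parallel.

Granting this, fix $x_0$ and choose $\omega^1,...,\omega^n$ such that the covectors $u(x_0,\omega^i)$ are orthonormal. The functions $\nu_i(\omega)=\ip{u(x,\omega)}{u(x,\omega^i)}$ do not depend on $x$. They define a diffeomorphism $\nu$ with the required density, and
\[
\dd_x\theta=A+\sum_i\nu_i(\omega)\,u(x,\omega^i).
\]
Integrating along a path, we see that $\theta(x,\omega)-\theta(x_0,\omega)$ is an affine function of $\nu(\omega)$. This gives (\ref{normal}) with $\dd b=A$ and $\dd Y_i=u(\cdot,\omega^i)$.

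The first inequality (\ref{sp}) holds because $|A|<1$. Hence the second one holds near the diagonal. It never turns into an equality, since this would contradict (\textbf{ii}). The complement of the diagonal in $X\times X$ is connected, so it holds everywhere. $\blacktriangleright$

In Sections 4--6 the function $\theta$ is regular and simple and satisfies (a).

\section{The kernel near the diagonal}

For a smooth curve $x(t)$ with $\dot x(0)\neq0$, denote by $\theta',\theta'',\theta'''$ the derivatives of $\theta(x(t),\omega)$ at $t=0$. They are functions of $\omega$, and zero is a regular value of $\theta'$.

\begin{lemma}
\label{jets}For any such curve, $p=0,1,2$ and all $i\geq0$,
\begin{equation}
\int_{\Sp}k^{(p+i)}(\theta')\,(\theta'')^p\,\dd\omega=0.\label{J}
\end{equation}
\end{lemma}

\textbf{Proof. }Suppose first that $\theta$ itself is exact to second order near $x(0)$. The difference quotient
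\[
q=\frac{\theta(x(t),\omega)-\theta(x(r),\omega)}{t-r}
=\theta'+\frac{\theta''}{2}(t+r)+\frac{\theta'''}{6}(t^2+tr+r^2)+...
\]
is smooth. Therefore
\[
G(t,r)=\int k(q)\dd\omega=|t-r|^nK_\theta(x(t),x(r))
\]
is smooth near $(0,0)$. For each $t$ it is $o((t-r)^2)$ as $r\rightarrow t$. Hence $G$, $G_r$ and $G_{rr}$ vanish on the diagonal, and so does $G_{tr}$. At the origin we have
\[
G=\int k(\theta')\dd\omega,\qquad G_r=\frac12\int k'(\theta')\theta''\dd\omega,\qquad
2G_{tr}-G_{rr}=\frac14\int k''(\theta')(\theta'')^2\dd\omega .
\]
This gives (\ref{J}) for $i=0$.

In general we apply these three equations to $\theta+a_j$. The functions
\[
f_p(s)=\int k^{(p)}(\theta'+s)(\theta'')^p\dd\omega
\]
are smooth near $s=0$. Let $s_j$ and $r_j$ be the first and second derivatives of $a_j(x(t))$ at $t=0$. Both tend to zero, and for large $j$
\[
f_0(s_j)=0,\qquad f_1(s_j)+r_jf_0'(s_j)=0,\qquad f_2(s_j)+2r_jf_1'(s_j)+r_j^2f_0''(s_j)=0.
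\]
Suppose that all $s_j\neq0$. A smooth function which is $O(|s_j|^N)$ along this sequence for every $N$ has zero Taylor series. We conclude in turn that $f_0$, $f_1$ and $f_2$ vanish to infinite order at $s=0$, which is (\ref{J}).

For each $j$ the condition $s_j\neq0$ defines an open dense set of pairs $(x(0),\dot x(0))$. By Baire's theorem their intersection is dense. The integrals (\ref{J}) depend continuously on the two-jet of the curve, so they vanish for all curves. $\blacktriangleright$

The next step adapts the power sum arguments of \cite{KMY} and \cite{Bo}.

\begin{proposition}
\label{ell}For each $x$ the hypersurface $\Xi_x=\{\xi(x,\omega);\ \omega\in\Sp\}$ is an ellipsoid with the origin in its interior. It depends smoothly on $x$.
\end{proposition}

\textbf{Proof. }Since $\theta$ is simple, the map $(\tau,\omega)\mapsto\eta=\tau\xi(x,\omega)$ is a diffeomorphism of each half $\pm\tau>0$ onto $T_x^*X\setminus0$. On these halves write
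\[
\tau=\tau_\pm(\eta),\qquad|\tau|^{n-1}\dd\tau\,\dd\omega=w_\pm(\eta)\dd\eta .
\]
Here $w_\pm>0$ and $\tau_-<0<\tau_+$. The functions $w_\pm$ and $\tau_\pm$ are positively homogeneous of degrees $0$ and $1$, respectively. Put $p_j=w_+\tau_+^j+w_-\tau_-^j$. By the definition of $k$, the Fourier transform of $p_j$ equals $i^{-j}\int k^{(j)}(\ip{\xi}{v})\dd\omega$ for $v\neq0$. By (\ref{J}) with $p=0$ it is supported at the origin. Hence every $p_j$ is a polynomial.

Set $q=\tau_+\tau_-$, $l=\tau_++\tau_-$ and $\Delta=w_+w_-(\tau_+-\tau_-)^2>0$. Then
\[
\Delta q^j=p_jp_{j+2}-p_{j+1}^2
\]
is a polynomial for every $j\geq0$. So $q$ is rational, and by unique factorization it is a polynomial. The same argument applies to $\tau_\pm+1$ and shows that $q+l+1$ is a polynomial. Thus $l$ is a linear form and $q$ is a negative definite quadratic form. Since $\tau_-<0$,
\[
\Xi_x=\{\tau_+=1\}=\{(1-\tau_+)(1-\tau_-)=0\}=\{1-l+q=0\}.
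\]
The forms $l$ and $q$ are smooth in $x$ because $\tau_\pm$ are. $\blacktriangleright$

Let $A(x)$ be the center of $\Xi_x$. We endow $X$ with the Riemannian metric in which $\Xi_x-A(x)$ is the unit sphere, and identify vectors with covectors. This gives (\ref{Au}) with $|A|<1$. From now on, functions of $(x,\omega)$ are also regarded as functions of $(x,u)$ on the unit sphere bundle. Derivatives in $x$ are taken with $\omega$ fixed.

\section{Integrals over parallels}

\begin{lemma}
\label{one}Let $g$ be smooth on $[-1,1]$, and let $m(z)=(1-z^2)^{(n-3)/2}g(z)$ for $|z|<1$ and $m=0$ elsewhere. For an integer $p\geq0$, the convolution $k^{(p)}\ast m$ vanishes on $(-1,1)$ if and only if $g$ is a polynomial of degree at most $p+1$.
\end{lemma}

\textbf{Proof. }For odd $n$ the condition means that $m$ is a polynomial of degree at most $n+p-2$ on $(-1,1)$. Since $g$ is bounded, this polynomial is divisible by $(1-z^2)^{(n-3)/2}$, and the claim follows.

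For even $n$ consider $C(\zeta)=\int m(z)(\zeta-z)^{-1}\dd z$. The condition means that
\[
C(z+i0)+C(z-i0)=2P(z),\qquad|z|<1,
\]
for a polynomial $P$ of degree at most $n+p-2$. If so, the function $Q=(C-P)\sqrt{\zeta^2-1}$ has no jump across $(-1,1)$ and is bounded near $\pm1$. Hence it is a polynomial of degree at most $n+p-1$. On the interval it equals $\pi(1-z^2)^{(n-2)/2}g$. Therefore $g$ is a polynomial of degree at most $p+1$.

Conversely, for such $g$ define $Q$ by the last expression. Let $P$ be the polynomial part of $Q/\sqrt{\zeta^2-1}$ at infinity, taken with the opposite sign. Then $Q/\sqrt{\zeta^2-1}+P$ has the same jump as $C$, is $O(|\zeta\mp1|^{-1/2})$ at the end points and vanishes at infinity. So it equals $C$, and the sum of its boundary values is $2P$. $\blacktriangleright$

Fix a unit vector $v\in\R^n$. The \textit{parallel} of height $z$ is the set
\[
u=zv+\sqrt{1-z^2}\,e,\qquad e\perp v,\quad|e|=1.
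\]
For a smooth function $\phi$ on the sphere, we denote its mean over this set by $[\phi]=[\phi](z)$. This is a smooth function on $[-1,1]$. The image of the measure $\phi\,\dd u$ under $u\mapsto\ip{u}{v}$ is a constant multiple of $(1-z^2)^{(n-3)/2}[\phi]\dd z$.

\begin{lemma}
\label{wave}Let $\phi(u,v)$ be a polynomial in $v\in\R^n$ whose coefficients are smooth functions on $\Sp$, and let $|A|<1$. Suppose that
\[
\int k^{(p+i)}(\ip{A+u}{v})\,\phi(u,v)\,\dd u=0
\]
for all $v\neq0$ and $i\geq0$. Then for each unit vector $v$ the mean $[\phi(\cdot,v)]$ is a polynomial in $z$ of degree at most $p+1$.
\end{lemma}

\textbf{Proof. }The function
\[
\Psi(v,s)=\int k^{(p)}(\ip{u}{v}+s)\,\phi(u,v)\,\dd u
\]
is smooth in the domain $\Omega=\{|s|<|v|\}$. It is a sum of monomials in $v$ multiplied by solutions of the wave equation $\square w=0$, where $\square=\partial_s^2-\Delta_v$. Hence $\square^N\Psi=0$ for some $N$. By assumption $\Psi$ vanishes to infinite order on the spacelike hyperplane $s=\ip{A}{v}$ away from the origin.

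For any point of $\Omega$, the solid light cone between this point and the hyperplane lies in $\Omega$. Uniqueness for the Cauchy problem, applied in turn to $\square^{N-1}\Psi,...,\square\Psi,\Psi$, gives $\Psi=0$ in $\Omega$. It remains to take $|v|=1$ and use Lemma \ref{one}. $\blacktriangleright$

We return to $X$. Define the positive function $\gamma(x,u)$ by $\dd\omega=\gamma\,\dd u$. Define the bilinear form $U$ and the skew-symmetric operator $F$ by
\[
U(v,w)=\ip{\nabla_vu}{w},\qquad\ip{Fv}{w}=-\dd A(v,w).
\]
The form $U$ depends on $(x,u)$, whereas $F$ depends only on $x$. Since $|u|=1$ and $A+u$ is closed, we have
\begin{equation}
U(v,u)=0,\qquad U(v,w)-U(w,v)=\ip{Fv}{w},\qquad\nabla_uu=Fu.\label{UF}
\end{equation}

\begin{proposition}
\label{means}There is a smooth vector field $\beta$, $|\beta|<1$, such that
\begin{equation}
\gamma=1+\ip{\beta}{u},\qquad\dd A=-\frac1n\dd\beta .\label{gamma}
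\end{equation}
For any unit vector $v$, any $\varkappa\in\R$ and $p=1,2$, the mean
\begin{equation}
\Big[\gamma\big(U(v,v)+\varkappa\ip{u}{Fv}\big)^p\Big]\label{mean}
\end{equation}
is a polynomial in $z$ of degree at most $p+1$.
\end{proposition}

\textbf{Proof. }For $v\neq0$ take a curve with velocity $v$ and covariant acceleration $\varkappa Fv$. Then
\[
\theta'=\ip{A+u}{v},\qquad\theta''=U(v,v)+\varkappa\ip{u}{Fv}+r,
\]
where $r$ does not depend on $\omega$. By the binomial formula, (\ref{J}) remains true with $\theta''-r$ in place of $\theta''$. Lemma \ref{wave} now gives the statement on (\ref{mean}) for $p=0,1,2$.

For $p=0$ it says that $[\gamma]$ is affine in $z$ for every $v$. Thus $\gamma$ is orthogonal to all zonal harmonics of degree at least two, and so it is affine. It has mean one and is positive, which gives the first equation (\ref{gamma}) with $|\beta|<1$. In particular
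\begin{equation}
\int u(x,\omega)\,\dd\omega=\frac{\beta(x)}{n}.\label{first}
\end{equation}
Therefore $A+\beta/n$ is the differential of the function $\int\theta\,\dd\omega$. This gives the second equation. $\blacktriangleright$

\section{Shear and rotation}

Let $\sigma$ be the symmetric part of the restriction of $U$ to the hyperplane $u^\perp$. Put $\vartheta=\tr\sigma=\dv u$. We write $D\phi$ for the derivative of $\phi(x,u(x,\omega))$ along the field $u(\cdot,\omega)$.

\begin{lemma}
\label{pole}On the unit sphere bundle we have
\begin{align}
\gamma\vartheta&=\ip{\nabla_u\beta}{u}+\ip{\beta}{Fu}=D\gamma,\label{I1}\\
\gamma\big(2|\sigma|^2+\vartheta^2\big)&=(n+1)\big(1-\ip{\beta}{u}\big)|Fu|^2,\label{I2}
\end{align}
where $|\sigma|^2=\tr\sigma^2$.
\end{lemma}

\textbf{Proof. }Fix $x$ and a unit vector $v$. On the parallel of height $z$ put
\[
W=U(v,v),\qquad P=\ip{u}{Fv},\qquad Q=\sigma(v-zu,v-zu).
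\]
By (\ref{UF}) we have $W=Q-zP$. Since $|v-zu|^2=1-z^2$ and $Fv\perp v$,
\[
Q=O(1-z^2),\qquad P=\sqrt{1-z^2}\ip{e}{Fv}.
\]
As $z\rightarrow1$, the quotient $Q/(1-z^2)$ tends to $\sigma_v(e,e)$, where $\sigma_v$ is the value of $\sigma$ at $u=v$. The means of $\sigma_v(e,e)$ and of its square over $e$ are
\begin{equation}
\frac{\vartheta(v)}{n-1},\qquad\frac{2|\sigma_v|^2+\vartheta(v)^2}{(n-1)(n+1)}.\label{av}
\end{equation}
Set $\beta_v=\ip{\beta}{v}$ and $\rho=|Fv|^2/(n-1)$. On the parallel, $\gamma=1+\beta_vz+\sqrt{1-z^2}\ip{\beta}{e}$. Hence
\begin{equation}
[\gamma P]=(1-z^2)\frac{\ip{\beta}{Fv}}{n-1},\qquad[\gamma P^2]=(1-z^2)(1+\beta_vz)\rho .\label{P}
\end{equation}

By Proposition \ref{means}, $[\gamma W]$ has degree at most two. It vanishes at $z=\pm1$, so it equals $(1-z^2)c$ with a constant $c$. Integrating over the sphere and using (\ref{first}), we get
\[
\frac{n-1}{n}\,c=\int U(v,v)\dd\omega=\frac1n\ip{\nabla_v\beta}{v}.
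\]
Divide the equation $[\gamma Q]=[\gamma W]+z[\gamma P]$ by $1-z^2$ and let $z\rightarrow1$. By (\ref{av}) and (\ref{P}) this gives the first equation (\ref{I1}) at $u=v$. The second one follows from $\nabla_uu=Fu$.

Since $\varkappa$ in (\ref{mean}) is arbitrary, both $[\gamma W^2]$ and $[\gamma WP]$ have degree at most three. Near $z=\pm1$ we have
\[
[\gamma W^2]=z^2[\gamma P^2]+O\big((1-z^2)^{3/2}\big),\qquad
[\gamma WP]=-z[\gamma P^2]+O\big((1-z^2)^{3/2}\big).
\]
So the values and the first derivatives of these two cubics at $z=\pm1$ are known from (\ref{P}). This determines them:
\[
[\gamma W^2]=(1-z^2)(1+\beta_vz)\rho,\qquad[\gamma WP]=-(1-z^2)(z+\beta_v)\rho .
\]
Substituting in $Q^2=W^2+2zWP+z^2P^2$, we obtain
\[
[\gamma Q^2]=(1-z^2)\rho\,\big\{(1+z^2)(1+\beta_vz)-2z(z+\beta_v)\big\}
=(1-z^2)^2(1-\beta_vz)\rho .
\]
Divide by $(1-z^2)^2$, let $z\rightarrow1$ and use (\ref{av}). This is (\ref{I2}) at $u=v$. $\blacktriangleright$

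Equation (\ref{I2}) bounds the shear of the fields $u$ by their rotation $F$. We now remove the rotation by a divisibility argument.

\begin{proposition}
\label{flat}We have $F=0$ and $U=0$.
\end{proposition}

\textbf{Proof. }Let $\mathcal{R}=\R[u]/(|u|^2-1)$ be the ring of polynomial functions on the unit sphere at $x$. Suppose that a function on the sphere bundle is polynomial of bounded degree on the fibers over an open set. Then its derivative $D$ is polynomial too, because $\nabla_uu=Fu$.

We first claim that
\begin{equation}
D\vartheta+|\sigma|^2\in\mathcal{R}.\label{Ray}
\end{equation}
Every vector field $u$ satisfies the Bochner identity
\[
\dv(\nabla_uu)=u(\dv u)+\tr(\nabla u\circ\nabla u)+\mathrm{Ric}(u,u).
\]
The left hand side is $\dv(Fu)$. It is the sum of a term linear in $u$ and of $\tr(F\circ\nabla u)$. The last trace involves only the skew part of $\nabla u$, which is $F/2$. Further, $\nabla u$ takes values in $u^\perp$, so
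\[
\tr(\nabla u\circ\nabla u)=|\sigma|^2+\tfrac14\tr(\pi F\pi)^2,
\]
where $\pi$ is the orthogonal projection to $u^\perp$. The entries of $\pi$ are polynomial in $u$, and (\ref{Ray}) follows.

Now we work on the open set where $\beta\neq0$. The equation $\gamma=0$ means that $u=w-\beta/|\beta|^2$ with $w\perp\beta$. Hence
\begin{equation}
\mathcal{R}/\gamma\mathcal{R}=\R[w]/(|w|^2+r^2),\qquad r^2=|\beta|^{-2}-1>0.\label{quot}
\end{equation}
The polynomial $|w|^2+r^2$ has no real zeros and is therefore irreducible over $\R$. So $\gamma$ is a prime element of $\mathcal{R}$.

By (\ref{I1}), the function $g=\gamma\vartheta=D\gamma$ is a polynomial of degree at most two. Differentiating it gives
\[
\gamma D\vartheta+\gamma\vartheta^2=Dg\in\mathcal{R}.
\]
Together with (\ref{Ray}) this shows that $\gamma|\sigma|^2-\gamma\vartheta^2\in\mathcal{R}$. By (\ref{I2}) we also have $2\gamma|\sigma|^2+\gamma\vartheta^2\in\mathcal{R}$. Therefore $\gamma\vartheta^2\in\mathcal{R}$, that is, $\gamma$ divides $g^2$. Since $\gamma$ is prime, it divides $g$, and so $\vartheta\in\mathcal{R}$.

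Degrees add in $\mathcal{R}$, because $\R[u]/(|u|^2)$ has no zero divisors. Thus $\vartheta$ has degree at most one on every fiber over our open set. Hence $D\vartheta\in\mathcal{R}$, and $|\sigma|^2\in\mathcal{R}$ by (\ref{Ray}).

Now (\ref{I2}) shows that $\gamma$ divides $(2-\gamma)|Fu|^2$, and therefore it divides $|Fu|^2$. By (\ref{quot}) there is a constant $c$ such that
\[
\big|F\big(w-\beta/|\beta|^2\big)\big|^2=c\,(|w|^2+r^2),\qquad w\perp\beta .
\]
Comparing the terms of degrees two, one and zero in $w$, we get
\[
|Fw|^2=c|w|^2,\qquad\ip{Fw}{F\beta}=0,\qquad|F\beta|^2=c\,(1-|\beta|^2)|\beta|^2 .
\]
So the symmetric operator $-F^2$ equals $c$ on $\beta^\perp$ and has the eigenvalue $c(1-|\beta|^2)$ on the line $\R\beta$. If $c\neq0$, this is a simple nonzero eigenvalue, since $0<|\beta|<1$. That is impossible for a skew-symmetric $F$. Hence $c=0$ and $F=0$.

In the interior of the set $\{\beta=0\}$ we have $F=0$ by (\ref{gamma}). By continuity $F=0$ on $X$. Then (\ref{I2}) gives $\sigma=0$, and (\ref{UF}) gives $U=0$. $\blacktriangleright$

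This completes the proof of Theorem \ref{main}.

\section{Acoustic geometries}

\textbf{Variable sound speed. }Let $\mathrm{g}$ be a Riemannian metric on $X$, and let $\theta$ be a family of travel times, that is $|\dd_x\theta|_{\mathrm{g}}=1$. The fronts may come from point sources or from arbitrary incident waves.

\begin{corollary}
Let $n\geq3$ and let $\theta$ be a regular family of travel times which satisfies (a). Then $(X,\mathrm{g})$ is isometric to a domain in $\R^n$, and all the fronts $\theta=\lambda$ lie in hyperplanes.
\end{corollary}

\textbf{Proof. }By (\ref{normal}), the unit sphere of $\mathrm{g}$ in $T_x^*X$ is $\{\dd b+\sum\nu_i\dd Y_i;\ |\nu|=1\}$. Hence $\dd b=0$ and $\mathrm{g}=|\dd Y|^2$. The map $Y$ is injective by (\ref{sp}). $\blacktriangleright$

\textbf{Spheres. }For spheres in Euclidean space the assumption on offsets holds automatically. This gives the analog of the theorem of \cite{AK} for the formula of \cite{P}, with no convexity assumption.

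\begin{corollary}
Let $n\geq3$, let $\zeta:\Sp\rightarrow\R^n$ be smooth, and suppose that $\theta=|x-\zeta(\omega)|^2$ is regular and exact on a domain $X\subset\R^n$. Then the central set $\zeta(\Sp)$ is an ellipsoid enclosing $X$.
\end{corollary}

\textbf{Proof. }Up to a function of $\omega$,
\[
\theta(x,\omega)+\varepsilon|x|^2=(1+\varepsilon)^{-1}\theta\big((1+\varepsilon)x,\omega\big).
\]
Hence this offset is exact on any relatively compact open set for small $\varepsilon$. By Theorem \ref{main} the gradient $2(x-\zeta(\omega))$ runs over an ellipsoid around the origin. $\blacktriangleright$

\textbf{Examples. 1. }The assumption that $\theta$ is simple cannot be dropped for $n=2$. Consider the circles centered on a trigonometric curve with a hyperbolic set, such as the curves drawn in \cite[Section 8]{P}. They form an exact family, and the scaling above gives exact offsets. But the gradient curve is not an ellipse.

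\textbf{2. }Exactness of $\theta$ alone does not imply (\ref{normal}). Let $\dd\omega$ be the standard density, let $h$ be a smooth odd function on $\Sp$ with $|h|<1$, and put
\[
\theta(x,\omega)=\big(1+h(\omega)\big)^{-1/n}\ip{x}{\omega}.
\]
This function is regular. Since $k$ is even,
\[
K_\theta(x,y)=\int\big(1+h(\omega)\big)k(\ip{x-y}{\omega})\dd\omega=0 .
\]
If $h\neq0$ vanishes on an open set, then $\Xi_x$ is not an ellipsoid. The hypersurfaces in this example are still hyperplanes. We do not know whether, for $n\geq3$, an isolated exact function can define a family of hypersurfaces different from those of Theorem \ref{main}.

\end{document}
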